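\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Pic{{\rm Pic}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\vspace{2ex}}

\title{Manin's conjecture for all ample heights on blow-ups of projective space along small centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Manin's conjecture, over any number field and for every ample line bundle, on the blow-up of $\P^n$ along any smooth subscheme whose dimension and degree are small enough in terms of $n$. The degree may be exponential in $n$: for example, the centre may be any set of at most $2^n/41$ points. The main tool is a geometric sieve for the height of the exceptional divisor. The method also gives the conjecture for all ample classes outside finitely many hyperplanes on split quartic del Pezzo surfaces, for an explicit open cone on split cubic surfaces, and for an open cone on every smooth projective variety with a birational morphism to $\P^n$.
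\end{abstract}

\section{Introduction}

In this article we count rational points of bounded height on blow-ups of projective space. Asymptotic formulas for such varieties have generally come from a group action with a dense orbit, from an explicit torsor or fibration, or from the circle method. Each of these requires the centre of the blow-up to have a special shape. We give a method that, for smooth centres, needs only bounds on the dimension and the degree.

Let $X$ be a smooth projective rational variety over a number field $K$. Let $L$ be an ample $\Q$-divisor class with an adelic metric, and let $H_L$ be the associated height, taken relative to $K$. For $U\subset X$ open, put
$$N(U,L,B)=\#\{x\in U(K):H_L(x)\le B\}.$$
Let $a(L)$ be the least real number $a$ such that $aL+K_X$ is pseudo-effective. Let $b(L)$ be the codimension in $\Pic(X)_\R$ of the smallest face of the pseudo-effective cone containing $a(L)L+K_X$. We say that {\it Manin's conjecture holds for $(X,L)$} if, for every sufficiently small dense open set $U$ and every adelic metric on $L$, there is a constant $c>0$ with
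\begin{equation}\label{manin}
N(U,L,B)\sim c\,B^{a(L)}(\log B)^{b(L)-1}\qquad(B\to\infty).
\end{equation}
This prediction is due to Franke--Manin--Tschinkel \cite{FMT} for $L=-K_X$, and to Batyrev--Manin \cite{BM} in general. The constant was interpreted by Peyre \cite{Pe} and Batyrev--Tschinkel \cite{BT2}. The modern form of the conjecture \cite{LST} concerns all rationally connected varieties and allows a thin set to be removed; closed sets will suffice for us.

\subsection{Blow-ups along centres of small dimension}

Let $X$ be the blow-up of $\P^n$ along a smooth closed subscheme $Z$. Harmonic analysis yields (\ref{manin}) when $Z$ is torus-invariant (Batyrev--Tschinkel \cite{BT1}) or lies in a hyperplane (Chambert-Loir--Tschinkel \cite{CLT}). Neither result applies to $n+2$ general points. Write $\deg Z$ for the sum of the degrees of the components of $Z$. We prove:

\begin{theorem}\label{main}
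Let $Z\subset\P^n_K$ be a smooth closed subscheme of dimension $m$, not necessarily connected or equidimensional. Suppose that $n\ge 4m+6$ and
\begin{equation}\label{hyp}
\deg Z<\binom nm^{-1}\Bigl(\frac{2n-4m-4}{n+1}\Bigr)^{n-2m-1}.
\end{equation}
Then Manin's conjecture holds for every ample class on the blow-up of $\P^n$ along $Z$.
\end{theorem}

\begin{corollary}\label{cor}
Manin's conjecture holds for every ample class on the blow-up of $\P^n_K$ along
\begin{itemize}
\item[{\rm (a)}] any finite set of closed points of total degree at most $2^n/41$;
\item[{\rm (b)}] any smooth curve of degree at most $2^n/(1200n)$;
\item[{\rm (c)}] any fixed smooth projective variety of positive dimension, embedded by the complete linear system of a sufficiently large multiple of an ample divisor.
\end{itemize}
\end{corollary}

No general position is assumed. The Picard number may be exponential in the dimension, and the automorphism group may be trivial. These varieties are rational but, unless $Z$ is a single linear subspace, they are not Fano.

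\subsection{Del Pezzo surfaces of degrees four and three}

A del Pezzo surface of degree $9-r$ is {\it split} if it is a blow-up of $\P^2$ in $r$ rational points. Throughout, $A$ denotes the pullback of the hyperplane class and the $E_i$ denote the exceptional prime divisors.

For the anticanonical class, (\ref{manin}) was proved by de la Bret\`eche \cite{dlB} for the split quintic surface over $\Q$, and by de la Bret\`eche--Browning \cite{dlBB} for a nonsplit quartic surface. Frei and Loughran \cite{FL} treated classes $-K_X+\alpha F$ on conic bundle surfaces, including cubic surfaces, where $F$ is a fibre and $\alpha$ lies in a suitable range. We obtain full-dimensional sets of classes.

\begin{theorem}\label{dp}
{\rm (a)} On a split quartic del Pezzo surface over $K$, Manin's conjecture holds for every ample class $L$ with $b(L)=1$. In particular, it holds for all ample classes outside a finite union of hyperplanes.

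{\rm (b)} On a split smooth cubic surface over $K$, it holds for $L=A-\sum_{i=1}^6\lambda_iE_i$ whenever $0<\lambda_i<2/9$ for all $i$.
\end{theorem}

In (b), any of the $72$ contractions to $\P^2$ may be used. The anticanonical ray corresponds to $\lambda_i=1/3$ for all $i$. We do not reach it on either surface.

\subsection{Arbitrary birational morphisms}

Part of the ample cone remains accessible with no hypothesis at all on the centre.

\begin{theorem}\label{cone}
Let $X\to\P^n$ be a birational morphism over $K$, with $X$ smooth and projective. Then Manin's conjecture holds for all rational classes in a nonempty open subcone of the ample cone of $X$.
\end{theorem}

Over $\mathbb F_q(t)$, Das, Lehmann, Tanimoto and Tosteson \cite{DLTT} have used homological methods to count curves on quartic del Pezzo surfaces with classes in a subcone of the nef cone.

\subsection{Method of proof}

Write $L=A-E$ with $E$ exceptional. Then $H_L$ is the usual height $H$ divided by $H_E$, which is a generalized greatest common divisor in the sense of Silverman \cite{Si2}. If we keep only finitely many local factors of $H_E$, and truncate them, then we are counting points on $\P^n$ with respect to an ordinary adelic height. The difficulty is that a point with $H_E(x)$ of size $T$ is counted up to height $BT$. So we must show that the proportion of such points decays faster than $T^{-(n+1)}$.

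The geometric sieve of Ekedahl \cite{Ek} (see also Poonen \cite{Po}) bounds the number of points that meet $Z$ modulo some large prime. Bhargava \cite[Theorem~3.3]{Bh} made it quantitative, treating separately the primes smaller and larger than the side of the box. We use the same division, but we must measure the proximity to $Z$ at all places together, including prime powers and archimedean places. If $G_Z$ denotes this total proximity and $Z$ is smooth of codimension $k$, we show that among the points of height about $R$ the proportion with $G_Z\ge G$ is $O(\min(G,R)^{1-k+\eps})$.

This saving stops growing at $G=R$. However, when $Z$ has small dimension and degree, an auxiliary hypersurface shows that $G_Z$ cannot be much larger than $H$. Finally, ampleness enters through secant lines. They force every coefficient of $E$, except possibly that of one linear component, to be at most $1/2$. The saving required is thus only $G^{(n+1)/2}$, and the sieve supplies more than this.

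Section 2 states a general criterion for (\ref{manin}). Section 3 develops the sieve and proves the criterion. Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{cone} are proved in Section 4, and Theorem \ref{dp} in Section 5.

\section{A criterion for Manin's conjecture on a blow-up}

Let $\rho:X\to Y$ be a birational morphism of smooth projective varieties over $K$. Let $L=\rho^*L_0-E$ be ample, where $E$ is a $\Q$-divisor, and let $a>0$. We consider the following conditions.

\begin{enumerate}
\item $Y$ is $\P^n$ or the blow-up of $\P^n$ along a linear subspace, and $aL_0=-K_Y$. We write $b$ for the rank of $\Pic(Y)$.
\item The divisors $E$ and $K_{X/Y}-aE$ are effective, and the support of each is the whole exceptional locus of $\rho$.
\item There are a dense open set $U\subset X$ and $\eta>0$ such that, for $T\ge1$ and $B\ge2$,
$$\#\{x\in U(K):H_L(x)\le B,\ H_E(x)\ge T\}\ll T^{-\eta}B^a(\log B)^{b-1}.$$
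\end{enumerate}

Condition 3 does not depend on the choice of metrics, and it persists when $U$ is shrunk.

\begin{theorem}\label{crit}
Under Conditions {\rm 1--3}, we have $a(L)=a$ and $b(L)=b$, and Manin's conjecture holds for $(X,L)$.
\end{theorem}

The proof is in \S\ref{critproof}, where the leading constant is expressed as a Tamagawa integral. It rests on the following known result.

\begin{theorem}[\cite{Sch,Pe,CLT}]\label{known}
Let $Y$ and $b$ be as in Condition $1$. There is $\gamma_Y>0$ such that, for every adelic metric on $-K_Y$ and every sufficiently small dense open set $U$,
$$N(U,-K_Y,B)\sim\gamma_Y\,\tau(Y(\mathbb A_K))\,B(\log B)^{b-1}.$$
Here $\tau$ is Peyre's Tamagawa measure attached to the metric. For $Y=\P^n$, any dense open $U$ is allowed.
\end{theorem}

Both kinds of $Y$ are equivariant compactifications of $\mathbb G_a^n$, and \cite{CLT} treats the open orbit for all smooth metrics. Continuous metrics follow by uniform approximation. Validity for all metrics implies equidistribution \cite{Pe}, so proper closed subsets of the orbit are negligible.

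For some ample classes the points accumulate instead on the fibres of a morphism. We then sum over the fibres, as in \cite{BT2,FL}.

\begin{lemma}\label{fibres}
Let $p:X\to\P^N$ be a morphism and $U\subset X$ an open set with $U(K)\neq\emptyset$. Suppose that every fibre over a $K$-point that meets $U$ is a projective space of positive dimension on which $aL$ is anticanonical. Suppose also that
$$\lim_{M\to\infty}\limsup_{B\to\infty}B^{-a}\,\#\{x\in U(K):H_L(x)\le B,\ H(p(x))>M\}=0.$$
Then $N(U,L,B)\sim cB^a$ for some $c>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}, a fibre over $y$ that meets $U$ contributes $(c_y+o(1))B^a$ with $c_y>0$. Only finitely many $y$ have $H(y)\le M$. So the lower and upper limits of $B^{-a}N(U,L,B)$ differ from $\sum_{H(y)\le M}c_y$ by an amount that tends to $0$ as $M\to\infty$. Hence $\sum_y c_y$ converges, and we may take $c$ to be its sum.
\end{proof}

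\section{A geometric sieve for the height of the exceptional divisor}

\subsection{Conventions and two counting lemmas}

We normalize the absolute values $|\cdot|_v$ of $K$ by the scaling of Haar measure, and extend them to $\bar K_v$. Put $\|x\|_v=\max_i|x_i|_v$ and $H(x)=\prod_v\|x\|_v$. For a form $f$, put $|f|_v(x)=|f(x)|_v/\|x\|_v^{\deg f}$. We write $P_v\lesssim Q_v$ if $P_v\le C_vQ_v$, for constants $C_v\geq 1$ that equal $1$ for almost all $v$. All implied constants may depend on $K$, on the fixed geometric data, and on $\eps$.

Let $\theta_v=[K_v:\R]/[K:\Q]$ if $v\mid\infty$, and $\theta_v=0$ otherwise. By the finiteness of the class group and the unit theorem, each $K$-point of projective space has a {\it balanced} coordinate vector, meaning one with
$$H(x)^{\theta_v}\lesssim\|x\|_v\lesssim H(x)^{\theta_v}.$$

Let $Z\subset\P^n$ be a closed subscheme with ideal generated by forms $F_1,\dots,F_s$. For $x\notin Z$, put
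$$d_v(x,Z)=\min\bigl(1,\max_j|F_j|_v(x)\bigr),\qquad G_Z(x)=\prod_v d_v(x,Z)^{-1}.$$
We use the following standard facts \cite{Si1}. If $f$ lies in the ideal of $Z$, then $|f|_v(x)\lesssim d_v(x,Z)$. If forms $f_j$ have no common zero, then $\max_j|f_j|_v(x)\gtrsim1$. Finally, $G_Z$ agrees, up to a bounded factor, with the height of the exceptional divisor on the blow-up along $Z$. In particular, $G_Z$ is multiplicative in disjoint unions, up to a bounded factor.

\begin{lemma}\label{box}
Let $r_v>0$ and $\xi_v\in\bar K_v$, with $r_v=1$ and $\xi_v=0$ for almost all $v$. Then
$$\#\{t\in K:|t-\xi_v|_v\le r_v\mbox{ for all }v\}\ll 1+\textstyle\prod_vr_v.$$
\end{lemma}

\begin{proof}
Any two such elements satisfy $|t-t'|_v\lesssim r_v$. Fix an archimedean place $w$ and $M\ge1$. The set allowed at $w$ can be cut into $O(M)$ pieces, on each of which $|t-t'|_w\le r_w/M$. If $M$ is a large constant multiple of $1+\prod_v r_v$, then the product formula allows at most one element in each piece.
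\end{proof}

Let $q_v$ be the size of the residue field for finite $v$, and let $q_v=2$ for $v\mid\infty$. A {\it modulus} is a family $\delta=(\delta_v)$ with $\delta_v\in\{1,q_v^{-1},q_v^{-2},\dots\}$ whose {\it support} $\{v:\delta_v\ne1\}$ is finite. Let $\omega(\delta)$ be the size of the support, and put $N\delta=\prod_v\delta_v^{-1}$. We say that $\delta$ {\it divides} $\delta'$ if $\delta_v\ge\delta_v'$ for all $v$. Rounding the numbers $d_v(x,Z)$ upwards gives a modulus $\delta(x)$ with $N\delta(x)\asymp G_Z(x)$.

\begin{lemma}\label{div}
{\rm (a)} There are $O(D^{1+\eps})$ moduli with $N\delta\le D$. For fixed $C$, we have $C^{\omega(\delta)}\ll(N\delta)^\eps$.

{\rm (b)} Let $h\ge1$, and let $z\in K^\times$ satisfy $|z|_v\lesssim h^{\theta_v}$. There are $O(h^\eps)$ moduli $\delta$ such that $\delta_v\gtrsim|z|_vh^{-\theta_v}$ on the support of $\delta$. Each has $N\delta\ll h$.
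\end{lemma}

\begin{proof}
A modulus consists of an integral ideal and a bounded number of archimedean exponents, each $O(\log N\delta)$. So (a) follows from the usual estimates for ideals and their divisors. In (b), all the $\delta$ divide a single modulus, whose norm is $O(h)$ by the product formula. The divisor bound finishes the proof.
\end{proof}

\subsection{Smooth centres}

To handle a linear component of the centre, we also keep track of the height of a linear projection. Let $\ell\ge-1$ and write $x=(x',x'')$, where $x'$ has $\ell+1$ coordinates and $x''$ has $n-\ell$. Let $\Lambda=\{x''=0\}$, a linear space of dimension $\ell$. If $\ell=-1$, then $\Lambda$ is empty and $x''=x$.

\begin{theorem}\label{sieve}
Let $Z\subset\P^n$ be smooth, of dimension at most $m$, and disjoint from $\Lambda$. Suppose that $\kappa=n-\ell-m-2\ge1$. For each $\eps>0$ there is a dense open set $U\subset\P^n$ such that, for all $R,h,G\ge1$,
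\begin{multline*}
\#\{x\in U(K):H(x)\le R,\ h\le H(x'')<2h,\ G_Z(x)\ge G\}\\
\ll R^{\ell+2}h^{n-\ell-1}\min(G,h)^{-\kappa+\eps}.
\end{multline*}
\end{theorem}

Put $k=n-\ell$. A {\it frame} consists of the following data over $K$:
\begin{itemize}
\item linear forms $w_j=\alpha_j(x')+\beta_j(x'')$ for $1\le j\le k$, with $\beta_1,\dots,\beta_k$ linearly independent;
\item for each $j\ge m+2$, a form $f_j(w_1,\dots,w_{m+1},w_j)$ vanishing on $Z$;
\item a nonzero form $\phi(\beta_1,\dots,\beta_{m+2})$ vanishing on $Z$.
\end{itemize}
Its {\it Jacobian} is $Q=\prod_{j\ge m+2}\partial f_j/\partial w_j$. Away from $Q=0$, the equations $f_j=0$ can be solved for the $w_j$ without loss of precision. A single frame need not have this property at every place, so we use many.

\begin{lemma}\label{frames}
For every $J$ there are $J$ frames such that, at each point of $Z(\bar K)$, at most $m$ of their Jacobians vanish.
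\end{lemma}

\begin{proof}
We first find a frame whose Jacobian is nonzero on a given finite set $\Sigma\subset Z(\bar K)$. Take the $w_j$ general. A form $\phi$ exists because $\dim Z\le m$.

For $z\in\Sigma$, the embedded tangent space $T_zZ$ and the lines joining $z$ to other points of $Z$ lie in a closed set of dimension at most $m+1$. The projection $p_j=(w_1:\dots:w_{m+1}:w_j)$ has a general centre of dimension $n-m-2$, which misses this set. Thus $p_j$ is finite on $Z$, and its fibre through $z$ is the reduced point $z$. So $Z\to p_j(Z)$ is an isomorphism near $p_j(z)$.

The forms $w_1,\dots,w_{m+1}$ have no common zero on $T_zZ$. Hence the tangent space of $p_j(Z)$ at $p_j(z)$ does not contain $(0:\dots:0:1)$. Therefore some form vanishing on $p_j(Z)$ has nonzero derivative in the last variable at $p_j(z)$. A general form $f_j$ of large degree in the ideal of $p_j(Z)$ does so for all $z\in\Sigma$.

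Now choose frames successively so that, for each set $I$ of indices, $Z\cap\{Q_i=0\ (i\in I)\}$ has dimension at most $m-|I|$, and is empty if $|I|>m$. To add a frame, take $\Sigma$ to contain a point of each geometric component of each intersection obtained so far.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sieve}:}
Take $J$ frames as in Lemma \ref{frames}, with $J$ large in terms of $\eps$. Let $U$ be the set where none of their forms $\phi$ vanishes. We may assume that $h\le R$.

For a point being counted, choose a balanced vector $x=(x',x'')$. Write $x''=gy$ with $y$ balanced and $g\in K^\times$. Then $|g|_v\lesssim(R/h)^{\theta_v}$, so by Lemma \ref{box}
\begin{equation}\label{outer}
\mbox{there are $O(R^{\ell+2}/h)$ possibilities for $(x',g)$.}
\end{equation}

By the choice of frames, and since $Z\cap\Lambda=\emptyset$, there are constants $C_v\ge1$, almost all $1$, with the following property. If $d_v(x,Z)<1/C_v$, then $\|x''\|_v\ge\|x\|_v/C_v$, and $|Q_i|_v(x)\ge1/C_v$ for all but at most $m$ indices $i$. Call $v$ {\it good} for the $i$th frame if $d_v(x,Z)<1/C_v$ and $|Q_i|_v(x)\ge1/C_v$. The places with $d_v(x,Z)\ge1/C_v$ contribute a bounded factor to $G_Z(x)$. Averaging over $i$, we find a frame for which the part $\delta$ of $\delta(x)$ supported on the good places satisfies
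\begin{equation}\label{large}
N\delta\gg G^{1-m/J}.
\end{equation}
It suffices to count the points belonging to one frame. Put $t_j=\beta_j(y)$. The point is determined by $x',g,t_1,\dots,t_k$. Since $|t_j|_v\lesssim h^{\theta_v}$, each $t_j$ has $O(h)$ possible values.

For $j\ge m+2$, consider the polynomial
$$P_j(t)=f_j\bigl(w_1(x),\dots,w_{m+1}(x),\,\alpha_j(x')+gt\bigr).$$
It depends only on $x',g,t_1,\dots,t_{m+1}$. For $v$ in the support of $\delta$, we have $|f_j|_v(x)\lesssim\delta_v$. We also have $|\partial f_j/\partial w_j|_v(x)\gtrsim1$, because $|Q|_v(x)\gtrsim 1$ and every factor of $Q$ is $\lesssim1$. Hence $P_j$ is nonconstant, and
$$\Bigl|\frac{P_j(t_j)}{P_j'(t_j)}\Bigr|_v\lesssim\frac{\delta_v\|x\|_v}{|g|_v}\lesssim\delta_v\|y\|_v\lesssim\delta_vh^{\theta_v}.$$
Now $P_j'/P_j=\sum_\xi1/(t-\xi)$, the sum being over the roots of $P_j$. So some root $\xi\in\bar K_v$ satisfies $|t_j-\xi|_v\lesssim\delta_vh^{\theta_v}$. By Lemma \ref{div}(a), there are $O((N\delta)^\eps)$ ways to choose a root at each place of the support. Lemma \ref{box} now shows that, given $\delta,x',g,t_1,\dots,t_{m+1}$,
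\begin{equation}\label{inner}
\mbox{each $t_j$ with $j\ge m+2$ has $O\bigl((N\delta)^\eps(1+h/N\delta)\bigr)$ possible values.}
\end{equation}

Suppose first that $D\le N\delta<2D$, where $D\le h$. We choose $\delta$ in $O(D^{1+\eps})$ ways. By (\ref{outer}) and (\ref{inner}), and after renaming $\eps$, the number of points is
$$\ll\frac{R^{\ell+2}}h\cdot h^{m+1}\cdot D^{1+\eps}\Bigl(\frac hD\Bigr)^{k-m-1}=R^{\ell+2}h^{k-1}D^{-\kappa+\eps}.$$
Summing over the powers of two $D$ allowed by (\ref{large}) gives an acceptable contribution.

Suppose next that $N\delta>h$. This time we choose $t_1,\dots,t_{m+2}$ first. Put $e=\deg\phi$ and $z=\phi(t_1,\dots,t_{m+2})$, which is nonzero on $U$. We have $|z|_v\lesssim h^{e\theta_v}$ for all $v$. On the support of $\delta$,
$$|z|_vh^{-e\theta_v}\lesssim|\phi|_v(x)\,(\|x\|_v/\|x''\|_v)^e\lesssim\delta_v.$$
By Lemma \ref{div}(b), there are $O(h^\eps)$ choices for $\delta$, and each has $N\delta\ll h^e$. By (\ref{inner}), there are then $O(h^\eps)$ choices for the remaining $t_j$. The number of points is thus
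$$\ll\frac{R^{\ell+2}}h\cdot h^{m+2+\eps}=R^{\ell+2}h^{k-1}h^{-\kappa+\eps},$$
which is also acceptable. $\Box$

\subsection{Arbitrary centres}

Without smoothness we obtain a weaker exponent.

\begin{theorem}\label{weak}
Let $Z\subset\P^n$ be a closed subscheme of codimension at least two. There are $\eta>0$ and a dense open set $U$ such that, for $R,G\ge1$,
$$\#\{x\in U(K):H(x)\le R,\ G_Z(x)\ge G\}\ll R^{n+1}G^{-\eta}.$$
\end{theorem}

\begin{proof}
Choose coordinates so that $Z$ misses the line $x_0=\dots=x_{n-2}=0$. For some $e$, the ideal of $Z$ then contains forms $f_j(x_0,\dots,x_{n-2},x_j)$ of degree $e$, monic of degree $e$ in $x_j$, for $j=n-1,n$. Let $U=\{f_{n-1}\ne0\}$. On $U$ we have $G_Z\ll H^e$, so we may assume that $G\ll R^e$.

Take $x$ balanced. Let $\delta_v$ be the largest power of $q_v$ not exceeding $\delta(x)_v^{1/e}$. Then $\delta$ divides $\delta(x)$, and $N\delta\gg G^{1/e}$. Factor $f_j$ as a polynomial in $x_j$. Some root $\xi$ satisfies $|x_j-\xi|_v\lesssim\delta(x)_v^{1/e}R^{\theta_v}$.

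For $v$ outside a fixed finite set, this gives $|x_j-\xi|_v<q_v\delta_v$. Since distances in $K_v$ are powers of $q_v$, the elements of $K_v$ with this property lie in one closed ball of radius $\delta_v$. Thus, at every $v$ in the support of $\delta$, the coordinate $x_j$ lies in one of $e$ balls of radius $\lesssim\delta_vR^{\theta_v}$. Given $\delta$ and $x_0,\dots,x_{n-2}$, Lemma \ref{box} leaves $O((N\delta)^\eps(1+R/N\delta))$ values for each of $x_{n-1}$ and $x_n$.

The points with $D\le N\delta<2D$ and $D\le R$ therefore number $O(R^{n+1}D^{-1+\eps})$. If $N\delta>R$, we first choose $x_0,\dots,x_{n-1}$ and apply Lemma \ref{div}(b) to $z=f_{n-1}(x)$. This gives $O(R^{n+\eps})$ points. The theorem follows with $\eta=1/(2e)$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}\label{critproof}

The class $aL+K_X=K_{X/Y}-aE$ is a positive combination of all the exceptional prime divisors. Pushing forward to $Y$ shows that $a'L+K_X$ is not pseudo-effective for $a'<a$. The pseudo-effective classes killed by $\rho_*$ form a face, whose linear span is that of the exceptional divisors. This face has codimension $b$ and contains $aL+K_X$ in its relative interior. So $a(L)=a$ and $b(L)=b$.

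Choose an adelic metric on $L_0$. Together with the metric on $L$, it determines one on $E$. Let $\varphi_v$ be the reciprocal of the $v$-adic norm of the canonical section of $E$. Off the exceptional locus,
$$H_L=H_{L_0}/\Phi,\qquad\Phi=\textstyle\prod_v\varphi_v.$$
After rescaling the metric on $L_0$ at finitely many places, we have $\varphi_v\ge1$ for all $v$. There are an integer $e\ge1$ and a finite set $S_0$, containing the archimedean places, such that $\varphi_v^e$ takes its values in the powers of $q_v$ for $v\notin S_0$.

By Condition 2 and the compactness of $X(K_v)$, the function $\varphi_v$ tends to infinity as a point of $Y(K_v)$ approaches the image of the exceptional locus. Hence $\min(\varphi_v,M)$ extends continuously to $Y(K_v)$ for each $M\ge1$. Put
$$\Phi_M=\prod_{v\in S_0\ {\rm or}\ q_v\le M}\min(\varphi_v,M).$$
Then $(H_{L_0}/\Phi_M)^a$ is an anticanonical height on $Y$. Its Tamagawa measure is $\Phi_M^a\tau$, where $\tau$ is that of $H_{L_0}^a$. Take $U$ small enough, and let $N_M(B)$ count the $x\in U(K)$ with $H_{L_0}(x)/\Phi_M(x)\le B$. Theorem \ref{known} gives
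$$N_M(B)\sim c_MB^a(\log B)^{b-1},\qquad c_M=a^{b-1}\gamma_Y\int_{Y(\mathbb A_K)}\Phi_M^a\,d\tau.$$

We have $\Phi_M\le\Phi$, and $\Phi(x)\ge M^{1/e}$ whenever $\Phi_M(x)\ne\Phi(x)$. So Condition 3 yields
$$0\le N(U,L,B)-N_M(B)\ll M^{-\eta/e}B^a(\log B)^{b-1}.$$
It follows that the increasing sequence $c_M$ is bounded, and that (\ref{manin}) holds with
$$c=\lim_{M\to\infty}c_M=a^{b-1}\gamma_Y\int_{Y(\mathbb A_K)}\Phi^a\,d\tau>0.\qquad\Box$$

\section{Blow-ups of $\P^n$ (Proofs of Theorems \ref{main} and \ref{cone})}

In \S\S4.1--4.3, $X$ is the blow-up of $\P^n$ along a subscheme $Z$ as in Theorem \ref{main}. Let $Z_i$ be the components of $Z$ over $K$, with exceptional divisors $E_i$. After scaling, an ample class takes the form $L=A-\sum\lambda_iE_i$ with all $\lambda_i>0$.

\subsection{Consequences of ampleness}

We intersect $L$ with the strict transforms of lines over $\bar K$ that are not contained in $Z$. A line meeting $Z_i$ shows that $\lambda_i<1$. A line joining two components shows that $\lambda_i+\lambda_j<1$ for $i\ne j$. If $Z_i$ is not a linear subspace, then one of its secant lines is not contained in $Z$, and so $\lambda_i<1/2$.

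If all $\lambda_i\le1/2$, put $\Lambda=\emptyset$, $\ell=-1$, $E_0=0$, $\lambda=0$ and $a=n+1$. Otherwise exactly one component has coefficient $\lambda>1/2$, and it is a linear space $\Lambda$ of some dimension $\ell\le m$. Call its exceptional divisor $E_0$, and put
$$a=\max\Bigl(n+1,\ \frac{\ell+2}{1-\lambda}\Bigr).$$
In either case, choose coordinates with $\Lambda=\{x''=0\}$, and let $Z'=Z\setminus\Lambda$. From now on $i$ indexes the components of $Z'$. We claim that
\begin{equation}\label{half}
a\lambda_i\le\frac{n+1}2<n-m-1\le{\rm codim}\,Z_i-1.
\end{equation}
Only the first inequality, for $\Lambda\neq\emptyset$, needs comment. It follows from $\lambda_i<1-\lambda<1/2$ and $\ell+2\le(n+1)/2$.

\subsection{An auxiliary hypersurface}

By (\ref{hyp}), we may fix a rational number $\sigma$ with
\begin{equation}\label{sigma}
\frac{n+1}{2(n-2m-2)}<\sigma<1,\qquad\binom nm\sigma^{n-2m-1}\deg Z<1.
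\end{equation}
The next lemma is the usual Liouville-type bound obtained by counting parameters.

\begin{lemma}\label{aux}
There is a nonzero form $F(x'')$ over $K$, vanishing on $Z'$, such that $G_{Z'}(x)^\sigma\ll H(x'')$ whenever $F(x'')\ne0$.
\end{lemma}

\begin{proof}
Put $N=n-\ell-1$. Projection from $\Lambda$ sends each geometric component of $Z'$ to an irreducible variety $W\subset\P^N$, of dimension $w\le m$ and of no larger degree. Chardin's theorem \cite{Ch} says that the Hilbert function of $W$ in degree $D$ is at most $\deg W\binom{D+w}{w}$.

Let $D$ be large, with $\sigma D$ an integer. In an affine chart meeting $W$, choose $N-w$ constant directions transverse to $W$ at a general point. A polynomial vanishes to order $\sigma D$ along $W$ if all its derivatives of order less than $\sigma D$ in these directions vanish on $W$. For forms of degree $D$, and for all $W$ together, the number of linear conditions is at most
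$$\sum_W\deg W\binom{D+w}w\binom{\sigma D+N-w}{N-w}=\frac{D^N}{N!}\Bigl(\sum_W\deg W\binom Nw\sigma^{N-w}+o(1)\Bigr).$$
Here $N-w\ge n-2m-1$ and $\binom Nw\le\binom nm$. By (\ref{sigma}), the number of conditions is less than $\binom{D+N}N$. So some nonzero form $F$ of degree $D$ vanishes to order $\sigma D$ along every $W$. The space of all such forms is Galois-stable, so $F$ may be taken over $K$.

On $\P^n$, the form $F(x'')$ vanishes to order $D$ along $\Lambda$, and to order at least $\sigma D$ along $Z'$. It thus defines an effective divisor on $X$ in the class $D(A-E_0-\sigma\sum E_i)$. The height of this divisor is bounded below off its support. Since $H(x'')$ is a height for $A-E_0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Theorem \ref{sieve} to $Z'$ and $\Lambda$, and remove $\{F=0\}$ from the resulting open set $U$. We have $\kappa\ge n-2m-2$, so $\kappa\sigma>(n+1)/2$ by (\ref{sigma}).

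Sort the points of $U(K)$ into dyadic ranges
$$H(x'')\asymp h,\qquad H(x)/H(x'')\asymp S,\qquad G_{Z'}(x)\asymp G,$$
where $h,S,G\ge1$ are powers of two, and $S=1$ if $\Lambda=\emptyset$. By Lemma \ref{aux}, a nonempty range has $\min(G,h)\gg G^\sigma$. Taking $\eps$ small in Theorem \ref{sieve}, we obtain $\eta>0$ such that each range contains
\begin{equation}\label{range}
\ll S^{\ell+2}\,h^{n+1}\,G^{-(n+1)/2-\eta}
\end{equation}
points. On the other hand, $H_L(x)\asymp S^{1-\lambda}h\prod_iG_{Z_i}(x)^{-\lambda_i}$. By (\ref{half}), the inequality $H_L(x)\le B$ therefore implies
\begin{equation}\label{constraint}
S^{a(1-\lambda)}\,h^a\ll B^a\,G^{(n+1)/2}.
\end{equation}
We distinguish three cases.

\medskip\noindent{\it Case 1: $\Lambda=\emptyset$, or $(n+1)(1-\lambda)>\ell+2$.}
Here $a=n+1$. Summing (\ref{range}) over the $h$ allowed by (\ref{constraint}) gives
\begin{equation}\label{sumh}
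\ll B^a\,S^{\ell+2-a(1-\lambda)}\,G^{-\eta},
\end{equation}
where the exponent of $S$ is negative. Take $Y=\P^n$ and $E=\lambda E_0+\sum\lambda_iE_i$. Since $H_E\ll SG$, summing over $SG\gg T$ gives Condition 3.

If $\Lambda\neq\emptyset$, the coefficient of $E_0$ in $K_{X/Y}-aE$ is $(n+1)(1-\lambda)-(\ell+2)>0$. The other coefficients are positive by (\ref{half}). So Theorem \ref{crit} applies, with $b=1$.

\medskip\noindent{\it Case 2: $\Lambda\neq\emptyset$ and $(n+1)(1-\lambda)=\ell+2$.}
Again $a=n+1$. Let $Y$ be the blow-up of $\P^n$ along $\Lambda$, and put $L_0=A-\lambda E_0$ and $E=\sum\lambda_iE_i$. Then $aL_0=-K_Y$, and Condition 2 follows from (\ref{half}).

The bound (\ref{sumh}) still holds, now with exponent $0$ for $S$. By (\ref{constraint}), there are $O(\log BG)$ values of $S$. Summing over $G\gg T$ gives Condition 3 with $b=2$, and Theorem \ref{crit} applies.

\medskip\noindent{\it Case 3: $\Lambda\neq\emptyset$ and $(n+1)(1-\lambda)<\ell+2$.}
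Here $a(1-\lambda)=\ell+2$ and $a>n+1$. Summing (\ref{range}) over the $S$ allowed by (\ref{constraint}) gives $O(B^ah^{n+1-a}G^{-\eta})$. So the points with $H(x'')>M$ contribute $O(B^aM^{n+1-a})$.

Let $p:X\to\P^{n-\ell-1}$ be projection from $\Lambda$. A fibre that meets $U$ lies over a point where $F\ne0$, so it misses all the $E_i$. It is therefore a $\P^{\ell+1}$, on which $aL$ has degree $\ell+2$. Lemma \ref{fibres} gives $N(U,L,B)\sim cB^a$. Finally,
$$aL+K_X=(a-n-1)(A-E_0)+\sum_i({\rm codim}\,Z_i-1-a\lambda_i)E_i.$$
This is a positive combination of effective classes that span a hyperplane in $\Pic(X)_\R$. These classes have degree zero on a line in a general fibre of $p$, and such lines cover a dense subset of $X$. Hence $a(L)=a$ and $b(L)=1$. $\Box$

\subsection{Proof of Corollary \ref{cor}}

The inequality $\log(1+t)\le t/\sqrt{1+t}$ shows that
$$\Bigl(\frac{n-2}{n+1}\Bigr)^{n-1}\ge e^{-3}\quad(n\ge3),\qquad\Bigl(\frac{n-4}{n+1}\Bigr)^{n-3}\ge e^{-5}\quad(n\ge5).$$
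So the right side of (\ref{hyp}) exceeds $2^n/41$ when $m=0$, and exceeds $2^n/(1200n)$ when $m=1$. In both cases, the existence of a nonempty centre of the stated degree forces $n\ge4m+6$. This proves (a) and (b). In (c), $m$ is fixed, $n\to\infty$, and $\deg Z=O(n)$ by asymptotic Riemann--Roch, while the right side of (\ref{hyp}) grows exponentially. $\Box$

\subsection{Proof of Theorem \ref{cone}}

Let $E_1,\dots,E_r$ be the exceptional prime divisors; we may assume $r\geq1$. Together with $A$, they form a basis of $\Pic(X)$. The union $Z$ of their images has codimension at least two. The ideal of $Z$ vanishes on each $E_i$, so $H_{E_i}\ll G_Z$ off the exceptional locus.

Let $L=A-E$, where $E=\sum\lambda_iE_i$ and $0<\lambda_i<\lambda$. If $H_E(x)\asymp T$ and $H_L(x)\le B$, then $H(x)\ll BT$ and $G_Z(x)\gg T^{1/(r\lambda)}$. By Theorem \ref{weak}, the number of such points in $U(K)$ is
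$$\ll B^{n+1}T^{\,n+1-\eta/(r\lambda)}.$$
For small $\lambda$, Conditions 1--3 therefore hold with $Y=\P^n$ and $a=n+1$.

It remains to see that some of these classes are ample. By the negativity lemma, any ample class $L'$ has the form $dA-\sum\mu_iE_i$ with all $\mu_i>0$. For small $t>0$, the ample class $A+tL'$ is proportional to a class in our range. $\Box$

\section{Del Pezzo surfaces (Proof of Theorem \ref{dp})}

Let $X$ be a split del Pezzo surface of degree four or three, and let $U$ be contained in the complement of its lines. We use the known bound
\begin{equation}\label{upper}
N(U,-K_X,B)\ll B^{\vartheta+\eps}.
\end{equation}
Browning and Swarbrick Jones \cite{BSJ}, following work of Salberger, proved it with $\vartheta=1$ for smooth quartic del Pezzo surfaces containing a conic over $K$. Heath-Brown \cite{HB} for $K=\Q$, and Broberg \cite{Br} in general, proved it with $\vartheta=4/3$ for smooth cubic surfaces with three coplanar lines over $K$. Split surfaces satisfy these hypotheses.

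\subsection{Classes associated with a contraction to $\P^2$}

Write $X$ as the blow-up of a finite set $Z\subset\P^2(K)$, so that $H_{-K_X}\asymp H^3/G_Z$. Let $\nu(R,G)$ count the points of $U(K)$ with $H(x)\asymp R$ and $G_Z(x)\asymp G$. After shrinking $U$, Theorem \ref{sieve} with $\ell=-1$ gives $\nu(R,G)\ll R^3G^{-1+\eps}$ for $G\le R$. For $G>R$, we combine that theorem with (\ref{upper}) to get
$$\nu(R,G)\ll G^\eps\min\bigl(R^2,\ (R^3/G)^\vartheta\bigr).$$
Bound this minimum by the geometric mean that gives weight $1/(3\vartheta-2)$ to its second term. In all ranges we then have
$$\nu(R,G)\ll R^3G^{-\mu+\eps},\qquad\mu=\frac{\vartheta}{3\vartheta-2}.$$
Thus $\mu=1$ in degree four and $\mu=2/3$ in degree three.

Let $L=A-\sum\lambda_iE_i$ with all $\lambda_i>0$ and $\lambda=\max\lambda_i<\mu/3$. If $H_L(x)\le B$ and $G_Z(x)\asymp G$, then $H(x)\ll BG^\lambda$. So there are $O(B^3G^{3\lambda-\mu+\eps})$ such points. Conditions 1--3 hold with $Y=\P^2$ and $a=3$, and Theorem \ref{crit} applies. This proves part (b). In degree four, it covers all classes with $0<\lambda_i<1/3$.

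\subsection{The remaining classes in degree four}

Let $X$ have degree four. Its effective cone is generated by its sixteen lines. Each facet is orthogonal to a nef class, which defines either a contraction to $\P^2$ or a conic bundle. The condition $b(L)=1$ says that $aL+K_X$, with $a=a(L)$, lies in the relative interior of a facet. If it fails, then $L$ lies in the span of $K_X$ and a face of codimension at least two. These spans lie in finitely many hyperplanes.

Suppose that the facet corresponds to a contraction. Then $aL+K_X=\sum e_iE_i$ with all $e_i>0$. Hence $L$ is proportional to $A-\sum\lambda_iE_i$ with $\lambda_i=(1-e_i)/3<1/3$. Ampleness gives $\lambda_i>0$, so \S5.1 applies.

Suppose instead that it corresponds to a conic bundle $p:X\to\P^1$ with fibre class $F$. This is the situation considered in \cite{FL} for the classes $-K_X+\alpha F$. For some rational $\alpha>0$, the class $aL+K_X-\alpha F$ is a nonnegative combination of lines. So on $U$,
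\begin{equation}\label{compare}
H_L(x)^a\gg H_{-K_X}(x)\,H(p(x))^\alpha.
\end{equation}
Contract a suitable component of each of the four singular fibres to reach the blow-up of $\P^2$ at one point $\Lambda=(1:0:0)$. Then $p$ is projection from $\Lambda$. If $Z'=\{z_1,\dots,z_4\}$ is the set of the other points blown up, then
$$H_{-K_X}(x)\asymp H(x)^2H(p(x))/G_{Z'}(x).$$

Fix a balanced vector $y$ of height $h$ representing a point with smooth fibre. We claim that
\begin{equation}\label{conic}
\#\{x\in U(K):p(x)=y,\ H_{-K_X}(x)\le B\}\ll h^\eps\bigl(Bh^{-2}+B^{1/2}h^{1/2}\bigr).
\end{equation}
Write a balanced vector for $x$ as $(x',gy)$. Let $\delta$ be the part of $\delta(x)$, formed with respect to $Z'$, at the places where $d_v(x,Z')<1/C_v$. Here the $C_v$ are chosen so that $\|gy\|_v\gtrsim\|x\|_v$ at these places.

Let $\phi$ be a binary quartic form vanishing at the images of the $z_i$. Then $\phi(y)\neq0$, and $|\phi(y)|_vh^{-4\theta_v}\lesssim\delta_v$ on the support of $\delta$. By Lemma \ref{div}(b), there are $O(h^\eps)$ choices for $\delta$, each with $N\delta\ll h^4$. Fix one. Then $H(x)\le R$ for some $R\asymp(B\,N\delta/h)^{1/2}$, and we may assume $R\geq h$. There are $O(R/h)$ choices for $g$.

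For each $i$, choose a linear form $x'-\gamma_i(x'')$ vanishing at $z_i$. At each $v$ in the support of $\delta$, some $i$ satisfies $|x'-g\gamma_i(y)|_v\lesssim\delta_vR^{\theta_v}$. By Lemma \ref{box}, there are $O(h^\eps(1+R/N\delta))$ choices for $x'$. Multiplying these counts gives (\ref{conic}).

We now count the points with $H_L(x)\le B$ and $H(p(x))>M$. Put $B_1=B^a$. There are $O(h^2)$ points $y$ of height about $h$. By (\ref{compare}) and (\ref{conic}), the range $M<H(p(x))\le B_1^{1/10}$ contributes
$$\ll B_1M^{-\alpha/2}+B_1^{3/4+\eps}.$$
By (\ref{compare}) and (\ref{upper}), the range $H(p(x))>B_1^{1/10}$ contributes $O(B_1^{1-\alpha/10+\eps})$. Each smooth fibre over a $K$-point is a $\P^1$ on which $aL$ is anticanonical. Lemma \ref{fibres} therefore applies, and part (a) follows. $\Box$

\end{document}
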